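\documentclass[11pt,reqno]{amsart}
\usepackage[top=4.2cm, bottom=4cm, left=2.4cm, right=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\BVh}{\mathring{BV}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
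\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[]{The weak $(1,1)$-Poincar\'e inequality and the geometry of $W^{1,1}$-extension sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every dimension $n\geq 2$, there are Ahlfors regular domains and compact sets that support a weak $(1,1)$-Poincar\'e inequality and are neither $W^{1,1}$- nor $BV$-extension sets. This answers a question of Garc\'ia-Bravo and Rajala. We then identify the condition that governs extension in the plane. We characterize geometrically all bounded planar $BV$- and $W^{1,1}$-extension domains, of any connectivity, and all compact planar extension sets for the homogeneous norms. Finally, we prove that every closed $BV$-extension set in a PI space is a $W^{1,1}$-extension set, which answers a question of Caputo, Koivu, Lu\v{c}i\'c and Rajala.
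\end{abstract}

\maketitle

\section{Introduction}

This paper is about the open and closed sets from which $W^{1,1}$-functions and $BV$-functions can be extended to the ambient space. For $p>1$, measure density together with a Poincar\'e inequality guarantees that $W^{1,p}$-functions extend. We show that this fails for $p=1$, already in $\R^2$, and we determine what takes its place in the plane.

\subsection{Basic notions}

Let $(X,\sfd,\mm)$ be a separable metric space with a Borel measure for which balls have positive and finite measure. It \emph{supports a weak $(1,p)$-Poincar\'e inequality} if there are $C,\lambda\ge1$ such that
\[
\fint_B|u-u_B|\,d\mm\le Cr\Big(\fint_{\lambda B}\rho^p\,d\mm\Big)^{1/p}
\]
whenever $B$ is a ball of radius $r$, $u$ is integrable in $\lambda B$ and $\rho$ is an upper gradient of $u$ there. By a \emph{PI space} we mean a complete space with a doubling measure that supports this inequality with $p=1$. Subsets carry the restricted distance and measure. A set $A\subset X$ has the \emph{measure density property} if $\mm(A\cap B(x,r))\ge c\,\mm(B(x,r))$ for some $c>0$ and all $x\in A$, $0<r\le1$. A bounded subset of $\R^n$ has this property exactly when it is Ahlfors $n$-regular.

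We call $A$ a \emph{$W^{1,1}$-extension set} if every $u\in W^{1,1}(A)$ is the restriction of some $Tu\in W^{1,1}(X)$ with $\|Tu\|_{W^{1,1}(X)}\le C\|u\|_{W^{1,1}(A)}$. The map $T$ is not required to be linear. Extension sets for $W^{1,p}$, for $BV$, and for the homogeneous spaces $L^{1,1}$ and $\BVh$ are defined in the same way. The spaces are recalled in Section \ref{sec:prelim}.

\subsection{Motivation}

Let $1<p<\infty$. A subset of a PI space that has the measure density property and supports a weak $(1,p)$-Poincar\'e inequality is a $W^{1,p}$-extension set; see \cite[Proposition 1.10]{GIZ}, and also \cite{BS07,HKT08}. The proof uses the $L^p$-boundedness of the maximal operator. Garc\'ia-Bravo and Rajala asked whether the statement survives at the endpoint.

\begin{question}[{\cite[Question 1.2]{GR26}}]\label{q:main}
Let $X$ be Ahlfors $s$-regular and support a weak $(1,1)$-Poincar\'e inequality. Must a closed set or a domain in $X$ with the same two properties be a $W^{1,1}$-extension set?
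\end{question}

They gave a positive answer for the fat Sierpi\'nski carpets of Mackay, Tyson and Wildrick \cite{MTW13} and for bounded simply connected planar domains \cite[Theorem 1.3 and Corollary 1.6]{GR26}. The general case was left open even for $X=\R^2$. Our first main result is that the answer is negative.

\begin{theorem}\label{thm:example}
For every $n\ge2$ there is a bounded domain $\Omega\subset\R^n$ such that $\Omega$ and $\overline\Omega$ are Ahlfors $n$-regular and support a weak $(1,1)$-Poincar\'e inequality, but neither of them is a $W^{1,1}$-extension set or a $BV$-extension set.

More precisely, let $\phi\colon[0,\infty)\to[0,\infty)$ be nondecreasing with $\phi(t)/\log t\to0$ as $t\to\infty$. Then there is a bounded $u\in W^{1,1}(\overline\Omega)$ with
\[
\int_\Omega|\nabla u|\,\phi(|\nabla u|)\,dx<\infty
\]
that does not agree almost everywhere in $\Omega$ with any function in $BV(\R^n)$.
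\end{theorem}

For $n=2$ the domain is a square from which we remove a point and a sequence of disjoint closed squares converging to it. The logarithm in Theorem \ref{thm:example} is sharp. Indeed, if $|\nabla u|\log(e+|\nabla u|)$ is integrable, then so is the maximal function of $|\nabla u|$ in $\Omega$. The Poincar\'e inequality then places $u$ in the Haj{\l}asz space $M^{1,1}(\overline\Omega)$, and $u$ extends by \cite{HKT08}.

\subsection{Planar extension sets}

A bounded simply connected planar domain is a $BV$-extension domain if and only if its complement is quasiconvex. This is a theorem of Koskela, Miranda and Shanmugalingam \cite{KMS10}, who also announced a version for finitely connected domains \cite{KMSabs}. Koskela, Rajala and Zhang \cite{KRZ25} found the corresponding curve condition for simply connected $W^{1,1}$-extension domains. For general bounded planar domains, the $BV$-extension property is known to be bi-Lipschitz invariant \cite{GRZ22} and to imply that the components of $\R^2\setminus\overline\Omega$ are uniformly quasiconvex \cite[Lemma 5.2]{GR22}. To our knowledge, no geometric characterization was available for infinitely connected sets. The example above shows that the shapes of the complementary components and their pairwise separation cannot decide the matter, since there they are well separated squares. One has to consider many components at once.

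A \emph{hole} of $A\subset\R^2$ is a connected component of $\R^2\setminus A$, bounded or not. For a set $H$, let $\sfd_H(x,y)\in[0,\infty]$ be the infimum of the lengths of the curves that join $x$ to $y$ in $H$.

\begin{definition}
A set $A\subset\R^2$ satisfies the \emph{cycle condition} if there is $C\geq 1$ such that
\begin{equation}\label{eq:cycle}
\sum_{i=1}^N\sfd_{H_i}(x_i,y_i)\le C\sum_{i=1}^N|y_i-x_{i+1}|,\qquad x_{N+1}:=x_1,
\end{equation}
for all $N\ge1$, all distinct holes $H_1,\dots,H_N$ of $A$, and all $x_i,y_i\in H_i$.
\end{definition}

The case $N=1$ is the uniform quasiconvexity of the holes. In general, \eqref{eq:cycle} says that on a round trip through distinct holes, the shortest routes inside the holes are controlled by the jumps between them. The next two theorems form our second main result.

\begin{theorem}\label{thm:compact}
Let $E\subset\R^2$ be a nonempty compact set with $|E\cap B(x,r)|>0$ for all $x\in E$ and $r>0$. The following are equivalent.
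\begin{enumerate}
\item[(i)] $E$ is an $L^{1,1}$-extension set.
\item[(ii)] $E$ is a $\BVh$-extension set.
\item[(iii)] $E$ is connected and satisfies the cycle condition.
\end{enumerate}
These conditions imply that $E$ is a $W^{1,1}$-extension set and a $BV$-extension set. If $E$ supports a weak $(1,1)$-Poincar\'e inequality, then all five properties are equivalent.
\end{theorem}

\begin{theorem}\label{thm:domain}
Let $\Omega\subset\R^2$ be a bounded domain. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Omega$ is a $BV$-extension domain.
\item[(ii)] There is $C\geq 1$ such that, for every continuum $K\subset\R^2$ with $\HH^1(K\cap\Omega)<\infty$, any two points $x,y\in K$ are joined by a curve $\gamma\subset K\cup(\R^2\setminus\Omega)$ with
\[
\ell(\gamma)\le C\big(|x-y|+\HH^1(K\cap\Omega)\big).
\]
\end{enumerate}
If $\Omega$ has at most countably many holes, they are also equivalent to
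\begin{enumerate}
\item[(iii)] $\Omega$ satisfies the cycle condition.
\end{enumerate}
\end{theorem}

Countability is needed for (iii); see Remark \ref{rem:countable}. Every $W^{1,1}$-extension domain is a $BV$-extension domain \cite[Lemma 2.4]{KMS10}. By \cite[Theorem 1.4]{GR22}, a bounded planar $BV$-extension domain is a $W^{1,1}$-extension domain exactly when the set in \eqref{eq:unrect} below is purely $1$-unrectifiable. Thus Theorem \ref{thm:domain} also settles the Sobolev case.

\begin{corollary}
Let $\Omega\subset\R^2$ be a bounded domain, and let $\{U_i\}$ be the components of $\R^2\setminus\overline\Omega$. Then $\Omega$ is a $W^{1,1}$-extension domain if and only if it satisfies condition {\rm(ii)} of Theorem \ref{thm:domain} and
\begin{equation}\label{eq:unrect}
\partial\Omega\setminus\bigcup_i\overline{U_i}
\end{equation}
is purely $1$-unrectifiable. If $\Omega$ has at most countably many holes, condition {\rm(ii)} may be replaced by the cycle condition.
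\end{corollary}

The cycle condition can be checked directly. In Corollary \ref{cor:sparse} we verify it for a class of sets that contains the extension carpets of \cite{GR26}.

\subsection{$BV$- and $W^{1,1}$-extension sets in PI spaces}

Caputo, Koivu, Lu\v{c}i\'c and Rajala \cite{CKLR25} proved that closed $W^{1,1}$-extension sets are $BV$-extension sets, and that the converse fails in general metric measure spaces. They obtained the converse for compact planar sets with finitely many holes, and asked whether it holds for all closed sets in $\R^n$ and in PI spaces \cite[Question 1.3]{CKLR25}. For bounded planar domains with a weak $(1,1)$-Poincar\'e inequality the two properties are equivalent by \cite[Theorem 1.5]{GR26}. Our third main result answers the question and contains both planar theorems.

\begin{theorem}\label{thm:BVW}
Let $X$ be a PI space. Let $A\subset X$ be a set of positive measure that is either closed, or is bounded, open and supports a weak $(1,1)$-Poincar\'e inequality. Then $A$ is a $BV$-extension set if and only if it is a $W^{1,1}$-extension set.
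\end{theorem}

The planar proofs in \cite{CKLR25,GR22} push the boundary of an extended set into the holes. We instead interpolate, in a thin collar around $A$, between a Lipschitz function and its $BV$-extension. This needs no information on the complement.

\subsection{Outline of the paper}

Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:example} contains the construction for Theorem \ref{thm:example} and can be read independently of the later sections. Theorem \ref{thm:BVW} is proved in Section \ref{sec:BVW}. In Section \ref{sec:plane} we prove Theorems \ref{thm:compact} and \ref{thm:domain} and give the application to carpets.

\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for Lebesgue measure, $\ell(\gamma)$ for the length of a curve, and $u_B=\fint_Bu\,d\mm$. The letters $C$ and $c$ denote positive constants that may change from line to line. They never depend on the function under consideration.

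\subsection{Sobolev and $BV$-functions}

The slope of a function $f$ is
\[
\lip f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\sfd(x,y)},
\]
with value zero at isolated points. The Lipschitz functions with compact support form the space $\Lip_c(X)$. For such a function and a Borel set $A$ we put
\[
\NN_A(f)=\int_A(|f|+\lip f)\,d\mm .
\]
We denote by $W^{1,1}$ the Newtonian space of \cite{Sh00}. It is a Banach space with the norm $\|u\|_{L^1}+\|\rho_u\|_{L^1}$, where $\rho_u$ is the minimal $1$-weak upper gradient. For an open set $U$, the variation $|Du|(U)$ is the infimum of $\liminf_j\int_U\lip f_j\,d\mm$ over all locally Lipschitz $f_j\to u$ in $L^1_{\loc}(U)$, and $\|u\|_{BV}$ is the sum of $\|u\|_{L^1}$ and the total variation \cite{Mi03}. The spaces $L^{1,1}$ and $\BVh$ consist of locally integrable functions, and their seminorms omit the term $\|u\|_{L^1}$. On a closed set, all of these are computed in the set viewed as a metric measure space. On open subsets of $\R^n$ they are the classical spaces, and $P(F,U)=|D\chi_F|(U)$ is the perimeter.

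We use the following known facts.
\begin{enumerate}
\item[(F1)] If $X$ is complete and $u\in W^{1,1}(X)$, there are Lipschitz functions $f_j$ with bounded support such that $f_j\to u$ and $\lip f_j\to\rho_u$ in $L^1(X)$ \cite[Theorem 1.1]{EB23}.
\item[(F2)] If $\mm$ is doubling and $X$, not necessarily complete, supports a weak $(1,1)$-Poincar\'e inequality, then Lipschitz functions are dense in $W^{1,1}(X)$ \cite[Theorem 8.2.1]{HKST15}. Moreover, $\lip f\le C\rho_f$ almost everywhere for Lipschitz $f$; see \cite[Proposition 4.26]{Ch99} and \cite[Proposition 4.3.3]{Ke04}.
\item[(F3)] On a PI space there are $N\geq 1$ and a linear map $f\mapsto df$ from Lipschitz functions to $L^\infty(X;\R^N)$ with $C^{-1}\lip f\le|df|\le C\lip f$ almost everywhere. This is Cheeger's theorem \cite{Ch99}, in the form stated in \cite{FHK99}.
\end{enumerate}
If $\mm$ is doubling and $f$ is Lipschitz, then $\lip(f|_E)=\lip f$ at every density point $x$ of a set $E$. Indeed, each point $y$ near $x$ is within distance $o(\sfd(x,y))$ of $E$.

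\subsection{Poincar\'e inequalities}

In a PI space there are $q>1$ and $C,\lambda\ge1$ such that
\begin{equation}\label{eq:SP}
\Big(\fint_B|g-g_B|^q\,d\mm\Big)^{1/q}\le Cr\,\frac{|Dg|(\lambda B)}{\mm(B)}
\end{equation}
for all $g\in BV(X)$ and all balls $B$ of radius $r$. This follows from \cite[Theorem 5.1]{HK00} by approximation.

Squares and their exteriors are uniform domains, so they inherit the Poincar\'e inequality of the plane \cite{BS07}. Thus there are absolute constants $C,\lambda_0\ge1$ with the following property. If $G$ is an open square or the complement of a closed square, $z\in G$, $r>0$ and $g\in BV(B(z,\lambda_0r)\cap G)$, then
\begin{equation}\label{eq:model}
\inf_{a\in\R}\int_{B(z,r)\cap G}|g-a|\le Cr\,|Dg|(B(z,\lambda_0r)\cap G).
\end{equation}

\subsection{Extension sets}

The next lemma combines the theorem of Burago and Maz'ya \cite{BM67} with \cite[Lemma 2.1]{KMS10}.

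\begin{lemma}\label{lem:BM}
For a bounded domain $\Omega\subset\R^n$ the following are equivalent: $\Omega$ is a $BV$-extension domain; $\Omega$ is a $\BVh$-extension domain; there is $C$ such that every $F\subset\Omega$ of finite perimeter in $\Omega$ equals $\widetilde F\cap\Omega$, up to a null set, for some $\widetilde F$ with $P(\widetilde F,\R^n)\le CP(F,\Omega)$.
\end{lemma}

We also use compactness in $BV$ in the following form. Let $A\subset\R^n$ be bounded with $|A|>0$, let $g_j\to u$ in $L^1(A)$, and let $|Dg_j|(\R^n)$ be bounded. By the Poincar\'e inequality on large balls, $(g_j)$ is bounded in $L^1_\loc(\R^n)$. Hence $u$ has an extension $g$ with $|Dg|(\R^n)\le\liminf_j|Dg_j|(\R^n)$. If the $g_j$ are characteristic functions, so is $g$.

\subsection{Curves and continua}

A continuum is a nonempty compact connected set. We need four classical facts; see \cite[Chapter V]{Na92} and \cite[Section 3.2]{Fa85}.
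\begin{enumerate}
\item[(T1)] Two distinct components of a compact metric space are separated by a partition of the space into two compact sets.
\item[(T2)] Every point of a nondegenerate continuum lies in arbitrarily small nondegenerate subcontinua.
\item[(T3)] Any two points of a continuum of finite $\HH^1$-measure are joined in it by a rectifiable curve.
\item[(T4)] (Sierpi\'nski) If a continuum is a countable union of pairwise disjoint closed sets, only one of them is nonempty.
\end{enumerate}

For a rectifiable curve $\gamma$ in $\R^2$, let $\sigma_\gamma$ be the vector measure given by $\int\xi\cdot d\sigma_\gamma=\int_\gamma\xi\cdot dz$. Its mass is at most $\ell(\gamma)$. If $\gamma$ is closed, or is a finite sum of closed curves, its winding number $\ind_\gamma$ is a compactly supported $BV$-function, and Green's formula reads
\begin{equation}\label{eq:ind}
D^\perp\ind_\gamma=\sigma_\gamma,\qquad D^\perp=(\partial_2,-\partial_1).
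\end{equation}

\section{A domain with a Poincar\'e inequality and no extension}\label{sec:example}

In this section we prove Theorem \ref{thm:example}. We glue two regions along many short gates whose total length is finite and which are evenly spread at every scale. Gluing along a regular set is a well-known way to preserve Poincar\'e inequalities \cite[Section 6]{HK98}. Here we arrange the gates near a purely unrectifiable set, which allows the holes between them to have infinite total diameter.

\subsection{The construction}

Consider the rhombus and the two squares
\[
R=\{(x,y):2|y|\le\min\{x,24-x\}\},\qquad Q_j=\{(x,y):|x-8j|+|y-1|\le1\},\quad j=1,2,
\]
and the similarities
\[
S_0(z)=z/3,\qquad S_1(z)=z/3+(8,2),\qquad S_2(z)=z/3+(16,0).
\]
The five sets $S_0R,Q_1,S_1R,Q_2,S_2R$ lie in $R$, and the middle three lie in its interior. Consecutive sets in this list meet in exactly one point, a vertex of both, and the other pairs are disjoint. Removing the five sets from $\inte R$ leaves two open simple polygons $V^+$ and $V^-$; see Figure \ref{fig}. Their vertices are
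\begin{align*}
V^+:&\quad (4,2),(8,0),(7,1),(8,2),(12,4),(16,2),(17,1),(16,0),(20,2),(12,6),\\
V^-:&\quad (4,-2),(8,0),(9,1),(8,2),(12,0),(16,2),(15,1),(16,0),(20,-2),(12,-6).
\end{align*}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.48]
\draw (0,0)--(12,6)--(24,0)--(12,-6)--cycle;
\filldraw[fill=black!12] (0,0)--(4,2)--(8,0)--(4,-2)--cycle;
\filldraw[fill=black!12] (8,2)--(12,4)--(16,2)--(12,0)--cycle;
\filldraw[fill=black!12] (16,0)--(20,2)--(24,0)--(20,-2)--cycle;
\filldraw[fill=black!75] (8,0)--(9,1)--(8,2)--(7,1)--cycle;
\filldraw[fill=black!75] (16,0)--(17,1)--(16,2)--(15,1)--cycle;
\node at (4,0) {$S_0R$};
\node at (12,2) {$S_1R$};
\node at (20,0) {$S_2R$};
\node at (12,4.9) {$V^+$};
\node at (12,-2.6) {$V^-$};
\end{tikzpicture}
\caption{One step of the construction. The dark squares $Q_1$ and $Q_2$ are removed, and the picture is repeated in the grey rhombi.}
\label{fig}
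\end{figure}

For a finite word $w=w_1\cdots w_k$ in the letters $0,1,2$, write $|w|=k$, $S_w=S_{w_1}\circ\dots\circ S_{w_k}$ and $R_w=S_wR$. We write $v\succeq w$ if $v$ begins with $w$, and $v'$ for the word $v$ with its last letter deleted. Set
\[
\TT=\{0^k:k\ge0\}\cup\{0^k1v:k\ge0,\ |v|<4^k\},
\]
where $0^k$ is the word of $k$ zeros. A \emph{leaf} is a word $v\notin\TT$ with $v'\in\TT$. The leaves are the words $0^k2$ and the words $0^k1v$ with $|v|=4^k$. From now on, all words are leaves or belong to $\TT$. Every infinite sequence of letters except $000\cdots$ begins with exactly one leaf. Therefore, for every word $w$,
\begin{equation}\label{eq:leaves}
\sum_{v\succeq w,\ v\text{ a leaf}}3^{-|v|}=3^{-|w|}.
\end{equation}
Define
\[
\Omega_0=(-30,30)^2,\qquad \Omega_k=\Omega_0\setminus\bigcup_{w\in\TT,\,|w|<k}S_w(Q_1\cup Q_2),\qquad \Omega=\bigcap_{k\geq 0}\Omega_k\setminus\{0\}.
\]
The \emph{tiles} are the sets $V_v^\pm=S_vV^\pm$ for $v\in\TT$, and $V_v^+=V_v^-=\inte R_v$ for a leaf $v$. They are contained in $\Omega$. The construction has the following properties.

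\begin{enumerate}
\item[(G1)] Rhombi $R_w$ with the same $|w|$ are disjoint. The square $S_wQ_j$ is at distance more than $3^{-|w|}$ from $\partial R_w$ and from the other square $S_wQ_{3-j}$. No square $S_vQ_i$ with $v\ne w$ and $|v|\le|w|$ meets $\inte R_w$. Hence a disc of radius $3^{-k}$ meets at most one of $\partial\Omega_0$ and the squares removed in $\Omega_k$.
\item[(G2)] All but finitely many points of $\partial R_w$ lie in $\Omega$. The tiles $V^\pm_v$ with $v\succeq w$ cover $R_w\cap\Omega$ up to a null set, their boundaries cover $\partial R_w\setminus\{0\}$, and distinct tiles are disjoint.
\item[(G3)] For every nonempty word $v$ and each sign, $\partial V_v^\pm\cap\partial V_{v'}^\pm$ contains a segment in $\Omega$ of length $3^{-|v|}$. Indeed, each $S_i$ maps at least one of the two sides of $V^\pm$ ending at $(12,\pm6)$ into $\partial V^\pm$.
\end{enumerate}
The removed squares are pairwise disjoint and accumulate only at the origin. So $\Omega$ is a domain and $|\partial\Omega|=0$.

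\subsection{The Poincar\'e inequality}

The main estimate concerns a single rhombus. Boundary values are understood as traces.

\begin{lemma}\label{lem:cell}
For every $u\in W^{1,1}(\Omega)$ and $w\in\TT$ there is $a_w\in\R$ such that
\[
3^{|w|}\int_{R_w\cap\Omega}|u-a_w|+\int_{\partial R_w}|u-a_w|\,d\HH^1\le C\int_{R_w\cap\Omega}|\nabla u|,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $a_v^\pm$ be the mean of $u$ over $V_v^\pm$, and put
\[
e_v=\int_{V_v^+\cup V_v^-}|\nabla u|,\qquad e=\sum_{v\succeq w}e_v=\int_{R_w\cap\Omega}|\nabla u| .
\]
Each tile is similar to one of three Lipschitz domains. The Poincar\'e and trace inequalities in these domains give, after scaling,
\begin{equation}\label{eq:tile}
3^{|v|}\int_{V_v^\pm}|u-a_v^\pm|+\int_{\partial V_v^\pm}|u-a_v^\pm|\,d\HH^1\le Ce_v .
\end{equation}
On the segment in (G3), the traces of $u$ from the two sides agree. Hence
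\[
3^{-|v|}|a_v^\pm-a_{v'}^\pm|\le C(e_v+e_{v'}).
\]
Suppose now that $m_v\ge0$, $v\succeq w$, are weights with
\begin{equation}\label{eq:weights}
\sum_{v\succeq s}m_v\le C3^{-|s|}\qquad\text{for every }s\succeq w.
\end{equation}
We telescope along the words between $w$ and $v$ and change the order of summation. This gives, for each sign,
\begin{equation}\label{eq:tele}
\sum_{v\succeq w}m_v|a_v^\pm-a_w^\pm|\le\sum_{s\succeq w,\,s\ne w}|a_s^\pm-a_{s'}^\pm|\sum_{v\succeq s}m_v\le C\sum_{s\succeq w,\,s\ne w}(e_s+e_{s'})\le Ce .
\end{equation}

First take $m_v=3^{-|v|}$ for leaves and $m_v=0$ otherwise. Since $a_v^+=a_v^-$ at a leaf, \eqref{eq:leaves} and \eqref{eq:tele} yield
\begin{equation}\label{eq:across}
3^{-|w|}|a_w^+-a_w^-|\le\sum_{v\succeq w}m_v\big(|a_w^+-a_v^+|+|a_v^--a_w^-|\big)\le Ce .
\end{equation}
Put $a_w=a_w^+$. By \eqref{eq:tele} and \eqref{eq:across}, all weights satisfying \eqref{eq:weights} obey
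\[
\sum_{v\succeq w}m_v|a_v^\pm-a_w|\le Ce .
\]
We apply this with $m_v=3^{|w|}|V_v^\pm|$ and with $m_v=\HH^1(\partial V_v^\pm\cap\partial R_w)$. Both choices satisfy \eqref{eq:weights}, because $|R_s|\le C9^{-|s|}$ and $\HH^1(R_s\cap\partial R_w)\le C3^{-|s|}$. Adding \eqref{eq:tile} over $v\succeq w$ and using (G2), we obtain the claim.
\end{proof}

\begin{lemma}\label{lem:PI}
The domain $\Omega$ is Ahlfors $2$-regular and supports a weak $(1,1)$-Poincar\'e inequality.
\end{lemma}

\begin{proof}
Let $\TT_k=\{w\in\TT:|w|=k\}$. The sets $\Omega$ and $\Omega_k$ coincide outside the rhombi $R_w$, $w\in\TT_k$.

Fix $z\in\Omega$ and $0<r\le\diam\Omega$. Let $k\ge0$ be the smallest integer with $25\cdot3^{-k}\le r$, so that $3^{-k}\ge cr$. If $B(z,3^{-k})$ meets some $R_w$ with $w\in\TT_k$, then $V_w^+\subset B(z,r)\cap\Omega$. Otherwise $B(z,3^{-k})\cap\Omega=B(z,3^{-k})\cap\Omega_k$, and by (G1) this set has area at least $c9^{-k}$. In both cases $|B(z,r)\cap\Omega|\ge cr^2$.

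Next let $u\in W^{1,1}(\Omega)$, $z\in\Omega$ and $r>0$. Let $k\ge0$ now be the largest integer with $\lambda_0r\le3^{-k}$, and let $k=0$ if there is none. Then $3^{-k}\le3\lambda_0r$. Write $B=B(z,r)$. By (G1), we have $\lambda_0B\cap\Omega_k=\lambda_0B\cap G$, where $G$ is either $\Omega_0$ or the complement of one removed square.

Define $g$ on $\Omega_k$ by $g=a_w$ on $R_w$ for $w\in\TT_k$, and $g=u$ elsewhere. Then $g\in BV(\Omega_k)$, and by (G2) its jump along $\partial R_w$ has size $|u-a_w|$. In the sums below, $w$ ranges over the words in $\TT_k$ for which $R_w$ meets $\lambda_0B$. These rhombi are disjoint and lie in $73\lambda_0B$. By \eqref{eq:model} and Lemma \ref{lem:cell},
\begin{align*}
\inf_a\int_{B\cap\Omega}|u-a|&\le\inf_a\int_{B\cap\Omega_k}|g-a|+\sum_w\int_{R_w\cap\Omega}|u-a_w|\\
&\le Cr\Big(\int_{\lambda_0B\cap\Omega}|\nabla u|+\sum_w\int_{\partial R_w}|u-a_w|\,d\HH^1\Big)+C3^{-k}\sum_w\int_{R_w\cap\Omega}|\nabla u|\\
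&\le Cr\int_{73\lambda_0B\cap\Omega}|\nabla u| .
\end{align*}
A function that is only given in $74\lambda_0B\cap\Omega$ is reduced to this case by a cut-off. Together with Ahlfors regularity, this is the Poincar\'e inequality.
\end{proof}

\subsection{Failure of extension}

\begin{proof}[Proof of Theorem \ref{thm:example}]
We begin with $n=2$. On $\inte R$ define
\[
\theta(x,y)=\frac{2y}{\min\{x,24-x\}}.
\]
Then $|\theta|\le1$, and $\theta$ has boundary values $1$ on the upper sides of $R$ and $-1$ on the lower sides. Also $|\nabla\theta|\le C/\min\{x,24-x\}$, so $\nabla\theta\in L^p(R)$ for $p<2$.

Let $U=\pm1$ on $V_v^\pm$ for $v\in\TT$, and $U=\theta\circ S_v^{-1}$ on $\inte R_v$ for a leaf $v$. The inner trace of $U$ is $1$ on the upper sides and $-1$ on the lower sides of every $R_v$. The tile $V_{v'}^+$ borders $R_v$ only along upper sides, and $V^-_{v'}$ only along lower sides. So $U$ has no jumps between tiles, and $U\in W^{1,1}_\loc(\Omega\cap\inte R)$.

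Choose a smooth function $0\le\psi\le1$ that equals $1$ on $S_1R$ and has compact support in $\inte R\setminus(S_0R\cup S_2R)$. For $k\ge0$ and $z\in\Omega$ set
\[
u_k(z)=(3/4)^k\,\psi(3^kz)\,U(z).
\]
These functions have disjoint supports. The gradient of $u_k$ vanishes outside the two tiles $V^\pm_{0^k}$ and the rhombi $R_v$ of the leaves $v\succeq0^k1$. On the two tiles, whose area is at most $C9^{-k}$, we have $|\nabla u_k|\le C(9/4)^k$. The leaves in question have $|v|=k+1+4^k\le3\cdot4^k$, and on them $|\nabla u_k|=(3/4)^k3^{|v|}|\nabla\theta|\circ S_v^{-1}$. Using \eqref{eq:leaves} we get
\[
\int_\Omega|\nabla u_k|\le C4^{-k},\qquad\int_\Omega|\nabla u_k|\log(e+|\nabla u_k|)\le C4^{-k}(k+1+4^k)\le C .
\]
For every $\eps>0$ we have $\phi(t)\le C_\eps+\eps\log(e+t)$. Hence $\int_\Omega|\nabla u_k|\phi(|\nabla u_k|)\to0$. Choose an infinite set $I$ of indices along which these integrals are summable, and let $u=\sum_{k\in I}u_k$. Then $u$ is bounded, $u\in W^{1,1}(\Omega)$, and $\int_\Omega|\nabla u|\phi(|\nabla u|)<\infty$.

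Suppose that $g\in BV(\R^2)$ equals $u$ almost everywhere in $\Omega$. Let $k\in I$ and let $w\in\TT$ with $w\succeq0^k1$. The square $S_wQ_1$ has height $2\cdot3^{-|w|}$. Its left sides lie on $\partial V_w^+$ and its right sides on $\partial V_w^-$. So on almost every horizontal line through this square, $g$ equals $(3/4)^k$ just before the square and $-(3/4)^k$ just after it. By slicing,
\[
|Dg|(S_wQ_1)\ge4(3/4)^k3^{-|w|}.
\]
For each $0\le j<4^k$ there are $3^j$ such words with $|w|=k+1+j$. Thus
\[
|Dg|(R_{0^k1})\ge4(3/4)^k\cdot4^k\cdot3^{-k-1}=4/3 .
\]
The rhombi $R_{0^k1}$ are disjoint and $I$ is infinite, so $|Dg|(\R^2)=\infty$. This is a contradiction.

For $n\ge3$ take $\Omega\times(0,1)^{n-2}$ and the function $(z,z')\mapsto u(z)$. The product is Ahlfors regular. It supports the Poincar\'e inequality: on a product of a disc and a cube, apply the Poincar\'e inequality of the cube in $z'$, and Lemma \ref{lem:PI} to the mean over $z'$. If the function had an extension in $BV(\R^n)$, almost every slice with $z'\in(0,1)^{n-2}$ would be an extension of $u$ in $BV(\R^2)$.

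Finally, denote the domain and the function again by $\Omega$ and $u$ in every dimension. As $|\partial\Omega|=0$ and upper gradients restrict to subsets, $\overline\Omega$ is also Ahlfors regular and supports the Poincar\'e inequality. By (F2), $u$ is a limit in $W^{1,1}(\Omega)$ of Lipschitz functions. For a Lipschitz function $f$, the slope is an upper gradient on $\overline\Omega$ and equals $|\nabla f|$ almost everywhere. The approximations are therefore Cauchy in $W^{1,1}(\overline\Omega)$, and $u$ has a representative in $W^{1,1}(\overline\Omega)\subset BV(\overline\Omega)$.
\end{proof}

\begin{remark}
The failure of the cycle condition is visible directly. Visit the removed squares in $R_{0^k1}$ from left to right, crossing each along its vertical diagonal, and then jump back to the start. The jumps have total length at most $C3^{-k}$, while the diagonals have total length $4\cdot4^k3^{-k-1}$.
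\end{remark}

\section{Equivalence of $BV$- and $W^{1,1}$-extension in PI spaces}\label{sec:BVW}

The goal of this section is Theorem \ref{thm:BVW}. Throughout, $X$ is a PI space, $A\subset X$ is a Borel set of positive measure, $\mu=\mm|_A$, and $Y$ is the support of $\mu$. We will only use the extension property for Lipschitz data, in the following form.
\begin{enumerate}
\item[(L)] There is $C$ such that for every $f\in\Lip_c(X)$ there is $g\in BV(X)$ with $g=f$ almost everywhere in $A$ and $\|g\|_{BV(X)}\le C\NN_A(f)$.
\end{enumerate}
Every open or closed $BV$-extension set satisfies (L).

The first lemma is a variant of the measure density results in \cite{HKT08} and \cite[Proposition 4.2]{CKLR25}. We include a proof because we assume only (L), and $A$ may be unbounded or disconnected.

\begin{lemma}\label{lem:density}
If $A$ satisfies {\rm(L)}, there is $c>0$ such that $\mu(B(x,r))\ge c\,\mm(B(x,r))$ for all $x\in Y$ and $0<r\le2$. In particular, $A$ and $Y$ differ by a null set.
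\end{lemma}

\begin{proof}
We first show that, for $y\in Y$ and $0<r\le1$,
\begin{equation}\label{eq:dich}
\mu(B(y,r/10))\le\tfrac34\mu(B(y,r))\quad\Longrightarrow\quad\mu(B(y,r))\ge c\,\mm(B(y,r)).
\end{equation}
Assume the left-hand side, and put $B=B(y,r)$ and $v(t)=\mu(B(y,t))/\mm(B)$. For $0<s<t\le r/10$, take a Lipschitz function $0\le f\le1$ that equals $1$ on $B(y,s)$, vanishes outside $B(y,t)$, and satisfies $\lip f\le2(t-s)^{-1}\chi_{B(y,t)}$. Let $g$ be given by (L). Inside $B$, the function $g$ equals $1$ on a set of measure at least $v(s)\mm(B)$, and it equals $0$ on a set of measure at least $v(s)\mm(B)/3$. So \eqref{eq:SP} gives
\[
v(s)^{1/q}\le\frac{Cr}{t-s}\,v(t).
\]
For $t_j=(1+2^{-j})r/20$ this reads $v(t_{j+1})^{1/q}\le C2^jv(t_j)$. Iterating,
\[
v(t_j)^{q^{-j}}\le v(t_0)\prod_{i<j}(C2^i)^{q^{-i}}\le Cv(r).
\]
The left-hand side tends to $1$, since $v(t_j)\ge v(r/20)>0$. This proves \eqref{eq:dich}.

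Now let $x\in Y$ and $0<r\le1$. Suppose first that some $y\in Y$ satisfies $r/5\le\sfd(x,y)\le r/2$. The balls $B(x,r/10)$ and $B(y,r/10)$ are disjoint and lie in $B(x,r)\cap B(y,r)$. The hypothesis of \eqref{eq:dich} therefore holds at the centre of the one with smaller $\mu$-measure. By doubling, $\mu(B(x,2r))\ge c\,\mm(B(x,2r))$.

If there is no such $y$, take a Lipschitz $f$ that equals $1$ on $B(x,r/4)$ and vanishes outside $B(x,r/3)$. It is locally constant near $Y$, so $\NN_A(f)=\mu(B(x,r/4))$. Let $g$ be given by (L), and put $\tau=\mu(B(x,r/4))/\mm(B(x,1))>0$. By \eqref{eq:SP} in $B(x,1)$,
\[
\tau^{1/q}\le\Big(\fint_{B(x,1)}|g|^q\,d\mm\Big)^{1/q}\le\frac{C\|g\|_{BV(X)}}{\mm(B(x,1))}\le C\tau .
\]
Thus $\tau\ge c$, and again $\mu(B(x,2r))\ge c\,\mm(B(x,2r))$.

Finally, $\mm(A\setminus Y)=0$ by the definition of the support, and $\mm(Y\setminus A)=0$ by the Lebesgue density theorem.
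\end{proof}

The next lemma is the key step. It replaces a $BV$-extension by a Lipschitz one.

\begin{lemma}\label{lem:collar}
Suppose that $A$ satisfies {\rm(L)}. For every $f\in\Lip_c(X)$ and $\eps>0$ there is $h\in\Lip_c(X)$ such that $h=f$ in a neighbourhood of $Y$ and $\NN_X(h)\le C\NN_A(f)+\eps$.
\end{lemma}

\begin{proof}
Let $g$ be given by (L), and write $Y_t=\{\dist(\cdot,Y)<t\}$. For $0<\delta<1/2$, take a maximal $\delta$-separated set $\{x_i\}\subset Y$. The balls $B_i=B(x_i,4\delta)$ cover $Y_{3\delta}$, and the balls $\lambda B_i$ have bounded overlap. The function $w=f-g$ vanishes almost everywhere in $A$. By Lemma \ref{lem:density} and \eqref{eq:SP},
\[
\int_{B_i}|w|\,d\mm\le\Big(1+\frac{\mm(B_i)}{\mu(B_i)}\Big)\int_{B_i}|w-w_{B_i}|\,d\mm\le C\delta\,|Dw|(\lambda B_i).
\]
Summing over $i$ gives
\begin{equation}\label{eq:collar}
\frac1\delta\int_{Y_{3\delta}}|f-g|\,d\mm\le C\big(\NN_{Y_{4\lambda\delta}}(f)+|Dg|(X)\big).
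\end{equation}

Choose locally Lipschitz functions $g_j\to g$ in $L^1_\loc(X)$ with $\int_X\lip g_j\,d\mm\to|Dg|(X)$. Let $\eta=\min\{1,(\delta^{-1}\dist(\cdot,Y)-1)_+\}$, and let $0\le\zeta\le1$ be a $1$-Lipschitz function with compact support that equals $1$ on the support of $f$. Define
\[
h_j=\zeta\,\big((1-\eta)f+\eta g_j\big)\in\Lip_c(X).
\]
Then $h_j=f$ in $Y_\delta$. Moreover,
\[
\lip\big((1-\eta)f+\eta g_j\big)\le(1-\eta)\lip f+\eta\lip g_j+\delta^{-1}|f-g_j|\chi_{Y_{3\delta}}.
\]
Together with \eqref{eq:collar}, this yields
\begin{align*}
\limsup_{j\to\infty}\NN_X(h_j)&\le2\NN_{Y_{3\delta}}(f)+2\|g\|_{BV(X)}+\frac1\delta\int_{Y_{3\delta}}|f-g|\,d\mm\\
&\le C\big(\NN_{Y_{4\lambda\delta}}(f)+\NN_A(f)\big).
\end{align*}
As $\delta\to0$, we have $\NN_{Y_{4\lambda\delta}}(f)\to\NN_Y(f)=\NN_A(f)$. It remains to take $\delta$ small and then $j$ large.
\end{proof}

In the next proof, the passage from convergence in energy to convergence in norm follows the idea of \cite[Theorem 1.9]{EBS24}.

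\begin{proposition}\label{prop:LtoW}
Let $A$ be as in Theorem \ref{thm:BVW}. If $A$ satisfies {\rm(L)}, then it is a $W^{1,1}$-extension set.
\end{proposition}

\begin{proof}
Let $u\in W^{1,1}(A)$ be nonzero, and write $\|u\|=\|u\|_{W^{1,1}(A)}$. We claim that there are $f_j\in\Lip_c(X)$ such that
\begin{equation}\label{eq:Cauchy}
f_j\to u\ \text{ in }L^1(A),\qquad\lim_{i,j\to\infty}\NN_A(f_i-f_j)=0,\qquad\limsup_{j\to\infty}\NN_A(f_j)\le C\|u\|.
\end{equation}

Suppose that $A$ is closed. Then $Y\subset A$ and $\mm(A\setminus Y)=0$. Apply (F1) to $u|_Y$ in the complete space $Y$, and extend the approximating functions to elements $f_j$ of $\Lip_c(X)$. Almost everywhere in $Y$ we have $\lip f_j=\lip(f_j|_Y)$. Thus $f_j\to u$ and $\lip f_j\to\rho_{u|_Y}$ in $L^1(A)$. By (F3) and the Dunford--Pettis theorem, a subsequence of $(df_j)$ converges weakly in $L^1(A;\R^N)$. By Mazur's lemma, suitable convex combinations of its tails converge in norm. By (F3) again, the same convex combinations of the $f_j$ satisfy \eqref{eq:Cauchy}.

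Suppose that $A$ is bounded and open and supports the Poincar\'e inequality. By Lemma \ref{lem:density}, $\mu$ is doubling on $A$. Then \eqref{eq:Cauchy} follows from (F2), after extending the Lipschitz functions to $X$.

Passing to a subsequence and taking differences, we can write $u=\sum_{k\ge1}\varphi_k$ in $L^1(A)$ with $\varphi_k\in\Lip_c(X)$ and $\sum_k\NN_A(\varphi_k)\le C\|u\|$. Let $h_k$ be given by Lemma \ref{lem:collar} for $\varphi_k$ and $\eps=2^{-k}\|u\|$. Then
\[
\sum_k\|h_k\|_{W^{1,1}(X)}\le\sum_k\NN_X(h_k)\le C\|u\|.
\]
So $Tu=\sum_kh_k$ converges in $W^{1,1}(X)$ and has the required norm bound. It equals $u$ almost everywhere in $A$, and hence as an element of $W^{1,1}(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BVW}]
If $A$ is a $BV$-extension set, it satisfies (L), and Proposition \ref{prop:LtoW} applies. For closed sets, the converse is \cite[Proposition 3.4]{CKLR25}. For bounded open sets it follows from the usual argument of \cite[Lemma 2.4]{KMS10}. Namely, for $u\in BV(A)$, truncation and the definition of the variation give locally Lipschitz $u_j\to u$ in $L^1(A)$ with $\limsup_j\|u_j\|_{W^{1,1}(A)}\le\|u\|_{BV(A)}$. Their extensions are bounded in $BV(X)$, so a subsequence converges in $L^1_\loc(X)$ \cite{Mi03}. The limit is the required extension.
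\end{proof}

\section{Characterization of planar extension sets}\label{sec:plane}

We now prove Theorems \ref{thm:compact} and \ref{thm:domain}. The necessity of the cycle condition comes in both cases from one lemma, in which an extension is tested against the inner distance of the complement. This reflects the duality between a planar domain and its complement that appears in \cite{KMS10,KRZ25}.

Suppose that rectifiable curves $\gamma_i$ from $x_i$ to $y_i$, $1\le i\le N$, are given. Let $\gamma$ be the closed curve formed by them and the segments $[y_i,x_{i+1}]$. Put
\begin{equation}\label{eq:feps}
\Lambda=\sum_{i=1}^N|y_i-x_{i+1}|,\qquad f_\eps=\ind_\gamma*\kappa_\eps,
\end{equation}
where $\kappa_\eps$ is a standard radial mollifier supported in $\overline B(0,\eps)$.

\begin{lemma}\label{lem:test}
Let $V\subset\R^2$ be an open set with compact complement. Suppose that the curves $\gamma_i$ lie in distinct components of $V$, at distance more than $\eps$ from $\R^2\setminus V$. Let $h$ be a Lipschitz function that is constant outside a compact set and equals $f_\eps$ near $\R^2\setminus V$. Then
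\[
\sum_{i=1}^N\sfd_V(x_i,y_i)\le\int_{\R^2}|\nabla h|+\Lambda+2N\eps .
\]
\end{lemma}

\begin{proof}
Let $\varphi=\sfd_V(x_i,\cdot)$ in the component of $V$ that contains $\gamma_i$, and $\varphi=0$ in the remaining components. Then $\varphi$ is locally $1$-Lipschitz in $V$. The field $D^\perp(h-f_\eps)$ is bounded and divergence free, and it has compact support in $V$. Hence
\[
\int_V\nabla\varphi\cdot D^\perp f_\eps=\int_V\nabla\varphi\cdot D^\perp h\le\int_{\R^2}|\nabla h| .
\]
By \eqref{eq:ind}, $D^\perp f_\eps=\sigma_\gamma*\kappa_\eps$. The segments contribute at least $-\Lambda$ to the integral on the left. The curve $\gamma_i$ contributes $\varphi*\kappa_\eps(y_i)-\varphi*\kappa_\eps(x_i)\ge\sfd_V(x_i,y_i)-2\eps$.
\end{proof}

\subsection{Compact sets}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
We use two auxiliary properties, each with a constant independent of $f\in\Lip_c(\R^2)$.
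\begin{enumerate}
\item[(H)] There is $g\in L^1_\loc(\R^2)$ with $g=f$ almost everywhere in $E$ and $|Dg|(\R^2)\le C\int_E|\nabla f|$.
\item[(P)] $\inf_{a\in\R}\int_E|f-a|\le C\int_E|\nabla f|$.
\end{enumerate}
Fix $\psi\in C_c^\infty(\R^2)$ equal to $1$ near $E$, and a disc $B$ containing its support.

\smallskip
\emph{Step 1: reduction to {\rm(H)}.}
Assume (H). The Poincar\'e inequality for $g$ in $B$ gives (P). It also gives $\int_B|g|\le C\NN_E(f)$, so $\psi g$ shows that (L) holds. Conversely, (L) and (P) imply (H): apply (L) to $\psi(f-a)$, with $a$ from (P), and add $a$ to the result.

Each of (i) and (ii) clearly implies (H). Conversely, (H) implies (ii), by the definition of the variation on $E$ and compactness in $BV$. Since (H) implies (L), Proposition \ref{prop:LtoW} and Theorem \ref{thm:BVW} show that $E$ is then a $W^{1,1}$- and a $BV$-extension set. By (F1), property (P) passes to all $u\in W^{1,1}(E)$, with $\rho_u$ in place of $|\nabla f|$. As $E$ is compact, $L^{1,1}(E)=W^{1,1}(E)$ as sets, and $u\mapsto a+T(u-a)$ gives (i).

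If $E$ supports a weak $(1,1)$-Poincar\'e inequality, then (P) holds. Either of the two non-homogeneous extension properties gives (L), and hence (H). It remains to prove that (H) is equivalent to (iii).

\smallskip
\emph{Step 2: {\rm(H)} implies {\rm(iii)}.}
Nonempty relatively open subsets of $E$ have positive measure, so (P) forces $E$ to be connected. Let $H_1,\dots,H_N$ be distinct holes and let $x_i,y_i\in H_i$. Join $x_i$ to $y_i$ by a polygonal curve $\gamma_i\subset H_i$, and use the notation \eqref{eq:feps}. For small $\eps$, only the segments contribute to $D^\perp f_\eps$ on $E$, so $\int_E|\nabla f_\eps|\le\Lambda$. Take $a$ from (P) for $f_\eps$, apply Lemma \ref{lem:collar} to $\psi(f_\eps-a)$, and add $a$ to the result. We obtain a Lipschitz function $h$ that is constant outside a compact set, equals $f_\eps$ near $E$, and satisfies $\int_{\R^2}|\nabla h|\le C\Lambda+\eps$. Lemma \ref{lem:test} with $V=\R^2\setminus E$ gives \eqref{eq:cycle} as $\eps\to0$.

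\smallskip
\emph{Step 3: {\rm(iii)} implies {\rm(H)}.}
Let $J$ be a smooth oriented Jordan curve and let $\eps>0$. We claim that there is a function $g_J$ with
\begin{equation}\label{eq:gJ}
g_J=\ind_J\ \text{ a.e. in }E,\qquad|Dg_J|(\R^2)\le C\big(\HH^1(J\cap E)+\eps\big).
\end{equation}
If $J\subset E$, take $g_J=\ind_J$. If $J\cap E=\emptyset$, take a constant, since $E$ is connected. Otherwise, choose finitely many disjoint closed arcs in $J\setminus E$, at least one, so that the remaining arcs $\beta_1,\dots,\beta_M$ of $J$ have total length at most $\HH^1(J\cap E)+\eps$. Each chosen arc lies in a single hole.

Regard $\beta_l$ as a directed edge from the hole containing its initial point to the hole containing its terminal point. These edges form a closed walk in a finite directed multigraph. They can therefore be partitioned into cycles without repeated vertices, loops being allowed. Consider one such cycle $H_1\to\dots\to H_N\to H_1$. Let $x_i$ be the terminal point of the edge entering $H_i$, and $y_i$ the initial point of the edge leaving it. The right-hand sum in \eqref{eq:cycle} is at most the total length of the edges of the cycle. So we can join each $x_i$ to $y_i$ in $H_i$ by curves whose total length is at most $C$ times this length. This closes the cycle to a curve.

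Let $J'$ be the sum of the closed curves obtained in this way. Then $\ell(J')\le C\sum_l\ell(\beta_l)$. The measure $\sigma_J-\sigma_{J'}$ vanishes near $E$, because every $\beta_l$ occurs exactly once in both terms. By \eqref{eq:ind} and the connectedness of $E$, the function $\ind_J-\ind_{J'}$ equals a constant $a$ almost everywhere in $E$. Thus $g_J=\ind_{J'}+a$ satisfies \eqref{eq:gJ}.

Now let $f\in C_c^\infty(\R^2)$ and $\tau>0$. By Sard's theorem and the coarea formula, there is $s\in(0,\tau)$ such that all the numbers $t_j=s+j\tau$, $j\in\mathbb Z$, are regular values of $f$ and
\[
\tau\sum_j\HH^1(E\cap\{f=t_j\})\le\int_E|\nabla f| .
\]
The level sets $\{f=t_j\}$ together consist of finitely many smooth Jordan curves $J$. Orient them suitably. The function $s+\tau\lfloor(f-s)/\tau\rfloor$, which is within $\tau$ of $f$, then equals a constant plus $\tau\sum_J\ind_J$ almost everywhere. Replace each $\ind_J$ by $g_J$, with $\eps$ small. We get a function $g_\tau$ with $|g_\tau-f|\le\tau$ almost everywhere in $E$ and
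\[
|Dg_\tau|(\R^2)\le C\int_E|\nabla f|+\tau .
\]
Letting $\tau\to0$ and using compactness in $BV$, we obtain (H) for smooth $f$. A function in $\Lip_c(\R^2)$ is a limit in $W^{1,1}(\R^2)$ of its mollifications, so compactness gives (H) in general.
\end{proof}

\subsection{Domains}

The reduction to connected sets with connected complement in the next proof is an elementary version of the decomposition in \cite{ACMM01}, which is also used in \cite{GR22,GRZ22}. We write $\Omega^c=\R^2\setminus\Omega$.

\begin{proof}[Proof of Theorem \ref{thm:domain}]
\emph{{\rm(i)} implies {\rm(ii)}.}
Let $x\ne y$ be points of $K$. Put $I=[x,y]$ and $M=|x-y|+\HH^1(K\cap\Omega)$, and identify $\R^2$ with $\mathbb C$. Since $K$ is connected, the function $(z-x)/(z-y)$ has a continuous square root $s_1$ in $\mathbb C\setminus K$. Its principal square root $s_2$ is continuous in $\mathbb C\setminus I$ and changes sign across $I$. Let
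\[
F=\{z\in\Omega\setminus(K\cup I):s_1(z)=s_2(z)\}.
\]
Then $\partial F\cap\Omega\subset K\cup I$, so $P(F,\Omega)\le M$ by \cite[Proposition 3.62]{AFP00}. By Lemma \ref{lem:BM}, there is a Borel set $\widetilde F$ with $\widetilde F\cap\Omega=F$ and $P(\widetilde F,\R^2)\le CM$.

For small $\eps>0$, consider the square grid with vertices $\xi+\eps\mathbb Z^2$. Let $\mathcal A$ be the set of its edges with exactly one endpoint in $\widetilde F$. The mean of $\#\mathcal A$ over $\xi\in[0,\eps)^2$ is
\[
\eps^{-2}\sum_{i=1}^2\|\chi_{\widetilde F}(\cdot+\eps e_i)-\chi_{\widetilde F}\|_{L^1(\R^2)}\le2P(\widetilde F,\R^2)/\eps .
\]
So we can fix $\xi$ such that $\#\mathcal A\le CM/\eps$, no vertex lies in the null set $(K\cap\Omega)\cup I$, and neither $x$ nor $y$ lies on an edge. Let $\mathcal B$ be the set of edges that cross $I$. Then $\#\mathcal B\le2|x-y|/\eps+2$.

Every square of the grid has an even number of sides in $\mathcal A$. The only squares with an odd number of sides in $\mathcal B$ are the two that contain $x$ and $y$. In a finite graph with exactly two vertices of odd degree, these vertices are joined by a path. Hence there is a chain of distinct adjacent squares, from the one containing $x$ to the one containing $y$, that crosses only edges of the symmetric difference $\mathcal A\triangle\mathcal B$.

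If an edge lies in $\Omega\setminus K$, then $s_1$ is continuous along it, so it belongs to $\mathcal A$ exactly when it belongs to $\mathcal B$. Thus every edge in $\mathcal A\triangle\mathcal B$ meets the closed set $K\cup\Omega^c$. The polygonal curve through the centres of the squares of the chain therefore stays within $2\eps$ of $K\cup\Omega^c$. Its length is at most $CM+2\eps$. Letting $\eps\to0$ and applying the Arzel\`a--Ascoli theorem, we obtain $\gamma$.

\smallskip
\emph{{\rm(ii)} implies {\rm(i)}.}
Call an open set $F\subset\Omega$ \emph{smooth} if, near each point of $\partial F\cap\Omega$, it is one side of a smooth arc. By smooth approximation, Sard's theorem and the coarea formula, a set $F_0$ of finite perimeter in $\Omega$ is an $L^1$-limit of smooth sets $F_j$ with $\limsup_j\HH^1(\partial F_j\cap\Omega)\le2P(F_0,\Omega)$. By Lemma \ref{lem:BM} and compactness in $BV$, it is enough to extend each smooth set $F$ with perimeter at most $C\HH^1(\partial F\cap\Omega)$.

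The components of a smooth set are smooth, and their boundaries in $\Omega$ partition the boundary of the set in $\Omega$. Perimeter is countably subadditive, so we may extend the components separately and take the union. We may therefore assume that $F$ is connected. By taking complements, it is then enough to extend each component $G$ of the smooth set $\Omega\setminus\overline F$. For such $G$, the set $G'=\Omega\setminus\overline G$ is connected too. Indeed, it is the union of $F$ and the relative closures of the other components of $\Omega\setminus\overline F$, and each of these meets $\partial F$ because $\Omega$ is connected.

So let $G$ be smooth, with $G$ and $G'$ nonempty and connected, and let $\Sigma=\partial G\cap\Omega$ have finite length. Choose a short open arc $\alpha\subset\Sigma$ with distinct endpoints $x,y\in\Sigma$. We claim that $x$ and $y$ lie in the same component $K$ of the compact set
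\[
Z=(\Sigma\setminus\alpha)\cup\partial\Omega .
\]
If not, (T1) provides $\varphi\in C^\infty(\R^2)$ that is locally constant near $Z$, with $\varphi(x)=0$ and $\varphi(y)=1$. The restriction of $D^\perp\varphi$ to $\Omega$ is divergence free and has compact support in $\Omega$. Its flux out of $G$ through $\Sigma$ is therefore zero. But the field vanishes on $\Sigma\setminus\alpha$, and its flux through $\alpha$ is $\pm(\varphi(y)-\varphi(x))\neq 0$. This proves the claim.

By (ii), the points $x$ and $y$ are joined by a curve $\beta\subset(\Sigma\setminus\alpha)\cup\Omega^c$ with $\ell(\beta)\le C\HH^1(\Sigma)$. We may take $\beta$ injective. Then $J=\alpha\cup\beta$ is a Jordan curve that misses the connected sets $G$ and $G'$. Near a point of $\alpha$, the complement of $J$ is contained in $G\cup G'$, and both components of $\R^2\setminus J$ accumulate at that point. Hence $G$ and $G'$ lie in different components of $\R^2\setminus J$. The component containing $G$ is an extension of $G$, and its perimeter is at most $\HH^1(J)\le C\HH^1(\Sigma)$.

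\smallskip
\emph{{\rm(i)} implies {\rm(iii)}.}
Let $H_1,\dots,H_N$ be distinct holes and let $x_i,y_i\in H_i$. The intersection of $H_i$ with a large closed disc is a continuum containing $x_i$ and $y_i$. So, by (ii), these points are joined by a rectifiable curve $\gamma_i\subset H_i$. With the notation \eqref{eq:feps}, we have $|D\ind_\gamma|(\Omega)\le\Lambda$. By Lemma \ref{lem:BM}, the restriction of $\ind_\gamma$ to $\Omega$ has an extension $g$ with $|Dg|(\R^2)\le C\Lambda$. Replacing $g$ by $g_B+\psi(g-g_B)$, for a fixed cut-off $\psi$ equal to $1$ on $\Omega$ and a disc $B$ containing its support, we may assume that $g$ is constant outside a compact set.

Let $V=\{\dist(\cdot,\Omega^c)<2\eps\}$ and $h=g*\kappa_\eps$. Then $h=f_\eps$ near $\R^2\setminus V$. By (T1), applied to the intersection of $\Omega^c$ with a large closed disc, the holes $H_i$ lie in distinct components of $V$ when $\eps$ is small. Lemma \ref{lem:test} gives
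\[
\sum_i\sfd_V(x_i,y_i)\le C\Lambda+2N\eps .
\]
As $\eps\to0$, almost shortest curves in $V$ converge along a subsequence to curves in $\Omega^c$ of total length at most $C\Lambda$. The limit curve joining $x_i$ to $y_i$ lies in $H_i$, so \eqref{eq:cycle} holds.

\smallskip
\emph{{\rm(iii)} implies {\rm(ii)} when there are at most countably many holes.}
Let $K$ be a nondegenerate continuum with $m=\HH^1(K\cap\Omega)<\infty$, and let $Z=K\cup\Omega^c$. We first show that, for $x,y\in Z$,
\begin{equation}\label{eq:apriori}
\sfd_Z(x,y)<\infty\quad\Longrightarrow\quad\sfd_Z(x,y)\le C(|x-y|+m).
\end{equation}
Let $\gamma\subset Z$ be an injective rectifiable curve from $x$ to $y\ne x$. By countability, there is a finite family $\mathcal F$ of holes outside of which $\gamma$ has length at most $m+|x-y|$. If $\gamma$ meets no member of $\mathcal F$, we are done. Otherwise, follow $\gamma$ until it first meets some $H_1\in\mathcal F$, at a point $x_1$, and let $y_1$ be the last point of $\gamma$ in $H_1$. Continue from $y_1$ until $\gamma$ meets another $H_2\in\mathcal F$, and so on. This produces distinct holes $H_1,\dots,H_N$ and points $x_i,y_i\in H_i$.

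The subarcs from $x$ to $x_1$, from $y_i$ to $x_{i+1}$ for $i<N$, and from $y_N$ to $y$ meet the members of $\mathcal F$ only at endpoints. So their total length is at most $m+|x-y|$. Closing the cycle from $y_N$ through $y$ and $x$ to $x_1$, we see that the right-hand sum in \eqref{eq:cycle} is at most $m+2|x-y|$. Now replace the part of $\gamma$ between $x_i$ and $y_i$ by a shortest curve in $H_i$, for each $i$. By \eqref{eq:cycle}, the new curve proves \eqref{eq:apriori}.

The relation $\sfd_Z(x,y)<\infty$ partitions $Z$ into classes. By \eqref{eq:apriori} and the Arzel\`a--Ascoli theorem, each class is closed. Each hole lies in one class, by \eqref{eq:cycle} with $N=1$. By (T2) and (T3), a class that meets $K\cap\Omega$ contains a nondegenerate subcontinuum of $K\cap\Omega$, and so it carries a positive part of the finite measure $\HH^1|_{K\cap\Omega}$. There are thus at most countably many classes. By (T4), $K$ lies in a single class, and (ii) follows from \eqref{eq:apriori}.
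\end{proof}

\begin{remark}\label{rem:countable}
Let $\Omega$ be an open disc with a Cantor set of positive area removed. All bounded holes are points, so the cycle condition holds. However, $|\overline\Omega\setminus\Omega|>0$, and $\Omega$ is not a $BV$-extension domain by Lemma \ref{lem:density}.
\end{remark}

\subsection{Carpets with sparse holes}

We end with a sufficient condition that involves neither a grid structure nor a Poincar\'e inequality.

\begin{corollary}\label{cor:sparse}
Let $E$ be a continuum as in Theorem \ref{thm:compact} whose holes are uniformly quasiconvex. Suppose that the holes are divided into finite families $\mathcal R_0,\mathcal R_1,\dots$, with $\mathcal R_0$ consisting of the unbounded hole, and that
\[
\diam H\le b_k\dist(H,H')\qquad\text{for }k\ge1,\ H\in\mathcal R_k,\ H'\in\mathcal R_0\cup\dots\cup\mathcal R_k,\ H'\ne H.
\]
If $\sum_kb_k<\infty$, then $E$ is a $W^{1,1}$-extension set.
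\end{corollary}

\begin{proof}
Say that the holes in $\mathcal R_k$ have generation $k$, and fix $k_0$ with $\sum_{k>k_0}b_k\le1/2$. Given $H_i,x_i,y_i$ as in \eqref{eq:cycle}, consider the closed polygon formed by the chords $[x_i,y_i]$ and the jumps $[y_i,x_{i+1}]$. By quasiconvexity, it is enough to bound the total length of the chords by $C\Lambda$, where $\Lambda$ is the total length of the jumps.

Mark the holes $H_i$ of generation at most $k_0$. If there are none, mark one hole of the lowest generation present. Let $L$ be the total length of the jumps and the unmarked chords. An unmarked chord of generation $k$ has length at most $b_k$ times that of the part of the polygon which leads from it to the next $H_j$ of generation at most $k$. For fixed $k$, these parts do not overlap and include no marked chord. Hence the unmarked chords have total length at most $L/2$, and $L\le2\Lambda$.

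If only one hole is marked, its chord has length at most $L$. If several are marked, then $L$ is at least the smallest distance between two of the finitely many holes of generation at most $k_0$. This distance is positive, so the chords in bounded marked holes have total length at most $CL$. A chord in the unbounded hole is no longer than the rest of the polygon. Thus the cycle condition holds, and Theorem \ref{thm:compact} applies.
\end{proof}

For the carpet $\mathcal S_{\mathbf a}$ of \cite{MTW13} one can take $b_k=3\sqrt2\,a_k$. Corollary \ref{cor:sparse} therefore recovers the extension property for $\mathbf a\in\ell^1$ from \cite[Theorem 1.3]{GR26}, though not the linearity of the operator constructed there.

\end{document}
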